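\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Law}{\operatorname{Law}}

\title[Flows of weights of ITPFI$_2$ factors]{Time reversals and quotients of flows of weights of ITPFI$_2$ factors}
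\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the time reversal of the flow of weights of an ITPFI$_2$ factor need not be the flow of weights of an ITPFI$_2$ factor. Equivalently, not every Poisson flow is of positive type, which settles a problem left open by Berendschot and Vaes. A Poisson flow other than the translation flow turns out to be of positive type exactly when it is rigid along positive times. We also construct a Poisson flow of positive type with a quotient that is not a Poisson flow. So ITPFI$_2$ factors, unlike ITPFI factors, cannot be characterized by a property of the flow of weights that passes to quotients.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Infinite tensor products and random walks}
The simplest factors of type III are infinite tensor products of matrix algebras with respect to product states. They were studied systematically by Araki and Woods \cite{AW} and are called ITPFI factors. If all the matrix algebras can be taken to be $M_2(\mathbb C)$, one speaks of an ITPFI$_2$ factor. An injective factor of type III is determined by its flow of weights \cite{Co,CT,Ha,Kr}. Each of these two classes of factors therefore corresponds to a class of ergodic flows, and one would like to know which.

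For ITPFI factors the answer was found by Connes and Woods. The flows in question are the approximately transitive ones \cite{CW1}, and they are also the tail boundaries of time dependent random walks on $\R$ \cite{CW2}. Approximate transitivity means that any finite collection of absolutely continuous probability measures $\xi_j$ can be approximated in norm by convolutions $\rho_j*\xi$ of a single such measure $\xi$ with probability measures $\rho_j$ on $\R$. This property is preserved by time reversal and by passing to a quotient flow.

Less is known about ITPFI$_2$ factors. Giordano and Skandalis \cite{GS} proved that matrix algebras of bounded size give nothing more than $M_2(\mathbb C)$. Some ITPFI factors are not even tensor squares \cite{GSW}, and these are not ITPFI$_2$. Hamachi and Osikawa \cite{HO} realized by ITPFI$_2$ factors the flows with pure point spectrum contained in $\alpha\mathbb Q$.

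The work closest to ours is that of Berendschot and Vaes \cite{BV}, who realized all flows with pure point spectrum. They call a tail boundary flow a \emph{Poisson flow} if the steps of the walk can be chosen compound Poisson, and a Poisson flow \emph{of positive type} if in addition the jumps can be chosen nonnegative. They prove that every Poisson flow is the associated flow of a nonsingular Bernoulli shift, and that the Poisson flows of positive type are exactly the flows of weights of ITPFI$_2$ factors. Their work leaves open whether every Poisson flow is of positive type. The speculations on infinite divisibility in \cite[\S1 and \S3]{BV} would imply that it is, and that the factors generated by Bernoulli shifts are precisely the ITPFI$_2$ factors. The difficulty is that a flow is the tail boundary of many different walks, so the sign of the jumps has to be detected by an invariant of the flow itself.

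\subsection{Our results}
We show that there are Poisson flows which are not of positive type (Theorem \ref{ThRev}), and we determine exactly which ones. A Poisson flow $(T_t)$ on $(Z,\zeta)$, other than the translation flow on $\R$, is of positive type if and only if
\begin{equation}\label{FR}
\liminf_{t\to+\infty}\int_Z|F\circ T_t-F|\,d\zeta=0\qquad\text{for every }F\in L^\infty(Z)
\end{equation}
(Theorem \ref{ThCrit}). For a measure preserving flow, \eqref{FR} is the usual notion of rigidity and does not depend on the direction of time. For a nonsingular flow it does. The criterion also shows that time reversal accounts for the whole difference between the two classes: every Poisson flow is of positive type in at least one direction (Corollary \ref{CorDich}). As an application we get Bernoulli shifts which generate ITPFI factors that are not ITPFI$_2$ (Corollary \ref{CorBer}).

Both halves of the criterion come from the classical fact that a Poisson variable with a large mean is almost invariant under adding one. A Poisson flow therefore does not notice one extra jump, which gives \eqref{FR} when the jumps are positive. Conversely, \eqref{FR} lets us insert many large positive jumps without changing the flow. A few of these can then be attached to the negative jumps to make them positive.

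One may hope to describe ITPFI$_2$ flows by a version of approximate transitivity in which the measures $\rho_j$ are restricted to a special class. Every property of this kind passes to quotient flows. Our second result (Theorem \ref{ThQuot}) rules them all out: a quotient of a Poisson flow of positive type need not be a Poisson flow at all.

In the example, the jumps are arranged along a tree of parity checks and the quotient retains the values of the checks. These values do not determine the parity at the root, so certain eigenvalues are lost. On the other hand, their statistics determine the jump intensities of any compound Poisson walk that could produce the quotient, accurately enough to force one of the lost eigenvalues back. Sparse parity checks and the erasure argument in Lemma \ref{Hidden} are standard in coding theory, see \cite{RU}. The facts about tail boundaries in Section \ref{SecPrel} are variants of results in \cite{CW2,BV}.

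\subsection{The layout of the paper}
Section \ref{SecPrel} introduces tail boundary flows, and Section \ref{SecMain} states the results. The two counterexamples are described in Section \ref{SecEx}. Section \ref{SecRig} relates jumps to rigidity. In Section \ref{SecRec} we recover jump intensities from the statistics of the parity checks. The main results are proved in Section \ref{SecProof}. Appendix \ref{App} contains the proofs of the standard facts from Section \ref{SecPrel}.

\section{Preliminaries}\label{SecPrel}

\subsection{Setup}
By a \emph{flow} we mean an ergodic nonsingular action $(T_t)_{t\in\R}$ on a standard probability space $(Z,\zeta)$. Only the class of $\zeta$ matters. Two flows are isomorphic if there is an equivariant $*$-isomorphism between their algebras $L^\infty$. A \emph{quotient} of $Z$ is the flow defined by an invariant von Neumann subalgebra of $L^\infty(Z)$. The \emph{time reversal} $\check Z$ is the flow $(T_{-t})$. The \emph{translation flow} is the action of $\R$ on itself. A flow is \emph{periodic} if $T_p=\mathrm{id}$ for some $p\ne0$; this includes the one point flow. A real number $t$ is an \emph{eigenvalue} if there is a function $\phi$ with $|\phi|=1$ and $\phi\circ T_s=e^{its}\phi$ for all $s$.

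We write $\|\cdot\|$ for the total variation norm, and identify $f\in L^1(\R)$ with the measure $f(s)ds$. Let $L(Z)$ be the Banach space of finite signed measures $\xi\ll\zeta$. For a finite measure $\rho$ on $\R$ set
$$
\rho*\xi=\int (T_t)_*\xi\,d\rho(t).
$$

Let $(\mu_n)_{n\ge1}$ be probability measures on $\R$. Take independent random variables $\omega_0,\omega_1,\dots$, where $\omega_0$ is standard normal and $\omega_n$ has law $\mu_n$, and put
$$
S_n=\omega_0+\dots+\omega_n,\qquad \cT=\bigcap_n\sigma(S_n,S_{n+1},\dots),\qquad \mu_{n,m}=\mu_{n+1}*\dots*\mu_m .
$$
The maps $\omega_0\mapsto\omega_0+t$ induce an ergodic action on $L^\infty(\cT)$. This is the \emph{tail boundary flow} $\cB(\mu_n)$. If $Z=\cB(\mu_n)$, we regard functions on $Z$ as $\cT$-measurable random variables.

\begin{lemma}\label{Limit}
Let $Z=\cB(\mu_n)$. There are linear maps $P_n:L^1(\R)\to L(Z)$, $n\ge0$, with the following properties.

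(i) $(P_nf)(Z)=\int f$, \ $P_n(\rho*f)=\rho*P_nf$, \ and $P_nf=P_m(f*\mu_{n,m})$ for $m>n$.

(ii) The union of the ranges of the maps $P_n$ is dense in $L(Z)$.

(iii) The norms $\|f*\mu_{n,m}\|$ decrease to $\|P_nf\|$ as $m\to\infty$.
\end{lemma}

For a finite measure $\theta$ of total mass $|\theta|$ on an abelian group, the compound Poisson law with jump intensity $\theta$ is
$$
\cE(\theta)=e^{-|\theta|}\sum_{j\ge0}\frac{\theta^{*j}}{j!}.
$$
It satisfies $\cE(\theta+\theta')=\cE(\theta)*\cE(\theta')$. If $\rho$ is a probability measure and $\Lambda>0$, then
\begin{equation}\label{Shift}
\|\rho^{*j}*\cE(\Lambda\rho)-\cE(\Lambda\rho)\|\le j\Lambda^{-1/2},\qquad j\ge0.
\end{equation}
Indeed, if $N$ is Poisson with mean $\Lambda$, the distance between the laws of $N+1$ and $N$ equals $\E|N/\Lambda-1|\le\Lambda^{-1/2}$. This gives the case $j=1$, and the triangle inequality gives the rest.

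\begin{definition}
A \emph{presentation} of a flow $Z$ is a sequence $(\eta_n)$ of finite measures on $\R$ such that $Z\cong\cB(\cE(\eta_n))$. We call $\eta=\sum_n\eta_n$ its \emph{jump measure}. A \emph{Poisson flow} is a flow which has a presentation. It is \emph{of positive type} if it has a presentation with $\eta((-\infty,0))=0$.
\end{definition}

Reflecting the measures $\eta_n$ gives a presentation of $\check Z$, so the time reversal of a Poisson flow is a Poisson flow. The link with factors is the following theorem. We orient the flow of weights as in \cite{BV}.

\begin{theorem}[Berendschot--Vaes {\cite[\S3 and Theorem B]{BV}}]\label{ThBV}
(i) The flows of weights of ITPFI$_2$ factors are exactly the Poisson flows of positive type.

(ii) For every countably infinite amenable group $G$, every Poisson flow is the associated flow of a weakly mixing nonsingular Bernoulli action of $G$.
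\end{theorem}

The eigenvalues of a Poisson flow can be read off from any presentation.

\begin{lemma}\label{Eigen}
Let $Z=\cB(\cE(\eta_n))$ and $\Psi_\eta(t)=\int(1-\cos ty)\,d\eta(y)$. Then $t$ is an eigenvalue of $Z$ if and only if $\Psi_\eta(t)<\infty$. If $\phi$ is a corresponding eigenfunction, then $|\E\phi|\le e^{-\Psi_\eta(t)}$, and there are constants $a_n$ such that $a_ne^{itS_n}\to\phi$ almost surely.
\end{lemma}

\subsection{Changing the step distributions}

\begin{lemma}\label{Change}
The following operations do not change the isomorphism class of $\cB(\mu_n)$:

(a) replacing consecutive finite blocks of the sequence by their convolutions;

(b) translating each $\mu_n$;

(c) replacing $(\mu_n)$ by $(\mu_n')$, where $\sum_n\|f*(\mu_n-\mu'_n)\|<\infty$ for a dense set of $f\in L^1(\R)$.
\end{lemma}

In particular, (c) applies if $\sum_n\|\mu_n-\mu_n'\|<\infty$. Since $\|\cE(\theta+\theta')-\cE(\theta)\|\le2|\theta'|$, we may delete from a presentation all jumps lying in a set of finite $\eta$-measure. We may also assume that each $\eta_n$ has compact support.

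Lemmas \ref{Limit}, \ref{Eigen} and \ref{Change} are proved in Appendix \ref{App}.

\section{Main results}\label{SecMain}

\begin{theorem}\label{ThRev}
There is an ITPFI$_2$ factor of type III$_0$ such that the time reversal of its flow of weights is not the flow of weights of any ITPFI$_2$ factor. In particular, not every Poisson flow is of positive type.
\end{theorem}

We call a flow \emph{forward rigid} if it satisfies \eqref{FR}. This depends only on the class of $\zeta$. Periodic flows are forward rigid, and the translation flow is not.

\begin{theorem}\label{ThCrit}
A Poisson flow is of positive type if and only if it is forward rigid or isomorphic to the translation flow.
\end{theorem}

\begin{corollary}\label{CorDich}
Let $Z$ be a Poisson flow.

(i) At least one of $Z$ and $\check Z$ is the flow of weights of an ITPFI$_2$ factor.

(ii) If $Z$ has an equivalent $\sigma$-finite invariant measure, then both are.
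\end{corollary}

\begin{corollary}\label{CorBer}
Every countably infinite amenable group has a weakly mixing nonsingular Bernoulli action whose crossed product is an ITPFI factor but not an ITPFI$_2$ factor.
\end{corollary}

Our last result concerns quotients.

\begin{theorem}\label{ThQuot}
There is an ITPFI$_2$ factor whose flow of weights has a quotient that is not a Poisson flow.
\end{theorem}

\begin{remark}
Theorem \ref{ThCrit} characterizes the ITPFI$_2$ flows among Poisson flows. We do not obtain an intrinsic description of the Poisson flows themselves. Theorem \ref{ThQuot} says that no property inherited by quotients can provide one.
\end{remark}

Probability measures $\rho_i$ on $\R$ form a \emph{rigidity sequence} for $Z$ if $\|\rho_i*\xi-\xi\|\to0$ for every $\xi\in L(Z)$. The following proposition connects the jumps of a presentation with the dynamics of the flow.

\begin{proposition}\label{Rig}
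(i) A flow is forward rigid if and only if it has a rigidity sequence with $\rho_i([i,\infty))=1$ for all $i$.

(ii) Let $\eta$ be the jump measure of a presentation of $Z$, and let $A_i\subset\R$ be Borel sets with $\eta(A_i)=\infty$. Then $Z$ has a rigidity sequence with $\rho_i(A_i)=1$ for all $i$.
\end{proposition}

\section{Examples}\label{SecEx}

\subsection{Lacunary negative jumps}
Let $N_k$ be independent Poisson variables with means $\lambda_k>0$. Take integers $L_k\ge1$ and real numbers $b_k$ such that
\begin{equation}\label{Lac}
\sum_k\PP(N_k>L_k)<\infty,\qquad b_k>2+2\sum_{j<k}L_jb_j .
\end{equation}
For these data Theorem \ref{ThCrit} gives an explicit criterion.

\begin{proposition}\label{PropLac}
The Poisson flow $Z$ with presentation $\eta_k=\lambda_k\delta_{-b_k}$ is of positive type if and only if $\sum_k\lambda_k<\infty$ or $\sup_k\lambda_k=\infty$.
\end{proposition}

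\begin{proof}
If $\sum_k\lambda_k<\infty$, we can delete all the jumps, so $Z$ is the translation flow.

Suppose that $\lambda_{k_i}\to\infty$ along a subsequence. By \eqref{Shift}, translation by $b_k$ changes $\cE(\eta_k)$ by at most $\lambda_k^{-1/2}$ in norm. Hence $\|\delta_{b_k}*P_nf-P_nf\|\le\lambda_k^{-1/2}\|f\|$ for $k>n$. By Lemma \ref{Limit}(ii), the measures $\delta_{b_{k_i}}$ form a rigidity sequence. So $Z$ is forward rigid, and it is of positive type by Theorem \ref{ThCrit}.

Now suppose that $\sum_k\lambda_k=\infty$ and $\lambda:=\sup_k\lambda_k<\infty$. Proposition \ref{Rig} shows that $\check Z$ is forward rigid, so $Z$ is not the translation flow. By Theorem \ref{ThCrit} it remains to show that $Z$ is not forward rigid.

Put $N_k'=\min(N_k,L_k)$ and let $\mu_k$ be the law of $-b_kN_k'$. By Lemma \ref{Change}(c) we may identify $Z$ with $\cB(\mu_k)$. Let $f=\mathbf 1_{[0,1]}$ and fix $m$. The probability measure $f*\mu_{0,m}$ is the law of $U-\sum_{k\le m}b_kN_k'$, where $U$ is an independent uniform variable on $[0,1]$. It is carried by
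$$
H_m=\Big\{u-\sum_{k\le m}b_kx_k:\ u\in[0,1],\ x_k\in\{0,\dots,L_k\}\Big\}.
$$
We claim that
\begin{equation}\label{Escape}
(\delta_t*f*\mu_{0,m})(H_m)\le1-e^{-\lambda}\qquad\text{for every }t>1.
\end{equation}
Indeed, if $t+U-\sum b_kN_k'=u-\sum b_kx_k$, then the integers $d_k=N_k'-x_k$ satisfy
\begin{equation}\label{Digits}
|d_k|\le L_k,\qquad\Big|t-\sum_{k\le m}b_kd_k\Big|\le1 .
\end{equation}
By \eqref{Lac}, distinct integer vectors with $|d_k|\le L_k$ give sums $\sum b_kd_k$ that are more than $2$ apart. So for a given $t$ there is at most one solution of \eqref{Digits}. If there is none, the left side of \eqref{Escape} vanishes. If there is one, then $\sum b_kd_k>0$, and by \eqref{Lac} the last nonzero entry $d_l$ is positive. The index $l$ is not random, and $N_l'=x_l+d_l\ge1$. The event $N_l'\ge1$ has probability at most $1-e^{-\lambda}$, which proves \eqref{Escape}.

Let $\rho$ be any probability measure on $(1,\infty)$. Integrating \eqref{Escape} gives $\|(\rho*f-f)*\mu_{0,m}\|\ge e^{-\lambda}$ for all $m$. By Lemma \ref{Limit}(iii), $\|\rho*P_0f-P_0f\|\ge e^{-\lambda}$. By Proposition \ref{Rig}(i), $Z$ is not forward rigid.
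\end{proof}

\begin{example}\label{ExFactor}
Let $b_k=4^kk!$, $p_k=(1+e^{b_k})^{-1}$ and $\ell_k=\lceil1/p_k\rceil$. Let $\varphi_k$ be the state on $M_2(\mathbb C)$ whose density matrix has eigenvalues $1-p_k$ and $p_k$, and put
$$
M=\bigotimes_{k\ge1}\big(M_2(\mathbb C),\varphi_k\big)^{\otimes\ell_k}.
$$
The flow of weights of $M$ is the tail boundary flow of the measures $((1-p_k)\delta_0+p_k\delta_{b_k})^{*\ell_k}$, see \cite{CW2,BV}. Put $\lambda_k=\ell_kp_k\in[1,2]$. By Le Cam's inequality, the $k$-th measure is within $2\ell_kp_k^2\le4p_k$ of $\cE(\lambda_k\delta_{b_k})$. So the flow of weights of $M$ has the presentation $(\lambda_k\delta_{b_k})$. Moreover \eqref{Lac} holds with $L_k=k$, because $\sum_{j<k}jb_j\le\frac27b_k$. By Proposition \ref{PropLac}, the time reversal of this flow is not of positive type.
\end{example}

\subsection{A tree of parity checks}\label{SecTree}
Set $K=32$ and $r=2^{26}$. What matters is that $r>K^5$ while $r2^{-K}$ is small. Consider the rooted tree whose vertices alternate between \emph{variables} and \emph{checks} as follows. The root $o$ is a variable. Each variable $v$ has a set $C(v)$ of $r$ children, which are checks. Each check $c$ has a set $V(c)$ of $K$ children, which are variables. Let $\partial c$ consist of $V(c)$ and the parent of $c$.

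The root has level $0$. A check has the level of its parent, and its children have the next level. Let $C$ be the set of all checks and $C_n$ the set of checks of level $n$, so that
$$
M_n:=\#C_n=r(rK)^n .
$$
We enumerate the checks and identify $C$ with $\{1,2,\dots\}$.

Let $N_v$ be independent Poisson variables with mean $1$, indexed by the variables, and define a random element $X$ of $\F_2^C$ by
$$
X_c=\sum_{v\in\partial c}N_v\pmod 2 .
$$

\begin{lemma}\label{Hidden}
For every Borel map $g:\F_2^C\to\F_2$ we have $\PP(g(X)=N_o\bmod2)\le3/4$.
\end{lemma}

\begin{proof}
By approximation we may assume that $g$ depends only on the checks of level less than $n$. The parities $N_v\bmod 2$ can be generated as follows. Each variable is independently declared \emph{frozen} with probability $e^{-2}$. Frozen variables get parity $0$, and the others get independent uniform parities.

Call a variable of level $n$ \emph{known} if it is frozen. Working toward the root, call a variable $v$ of smaller level known if it is frozen, or if for some $c\in C(v)$ all variables in $V(c)$ are known. The probability $q_j$ that a variable of level $n-j$ is known satisfies $q_0=e^{-2}$ and $q_{j+1}\le e^{-2}+rq_j^K$. Since $e^{-2}+r2^{-K}<1/2$, we get $q_n\le1/2$.

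Condition on the set of frozen variables, and suppose that the root is not known. Build a set $H$ of unknown variables by starting with $o$ and adding, for each $v\in H$ of level less than $n$ and each $c\in C(v)$, one unknown variable from $V(c)$. For every check $c$ of level less than $n$, the set $\partial c\cap H$ has $0$ or $2$ elements. Flipping the parities on $H$ therefore preserves the conditional law and the value of $g(X)$, and it changes the parity at the root. So $g$ is correct with conditional probability $1/2$, and it errs with total probability at least $1/4$.
\end{proof}

A \emph{selection} $\sigma$ assigns to each variable $v$ a check $\sigma(v)\in C(v)$. Let $C_\sigma$ be the smallest set of checks that contains $\sigma(o)$ and contains $\sigma(v)$ whenever it contains the parent of $v$. Then
\begin{equation}\label{Parity}
\#\{c\in C_\sigma:\ v\in\partial c\}\ \text{ equals $1$ if $v=o$, and $0$ or $2$ if $v\ne o$.}
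\end{equation}

\subsection{A quotient flow}\label{SecQuot}
We now turn the tree into a flow. Let $Q_c$ be Poisson variables with means $4^{c+7}$, independent of each other and of the $N_v$, and put
$$
D_c=\sum_{v\in\partial c}N_v+2Q_c .
$$
The term $2Q_c$ hides almost everything about the sum except its parity $X_c$. Choose positive integers $b_c$ such that
\begin{equation}\label{Growth}
2b_c\ \text{divides}\ b_{c+1},\qquad \pi\Big(1+\sum_{d<c}b_d\,\E D_d\Big)\le4^{-c}b_c .
\end{equation}
Put $y_v=\sum_{c:\,v\in\partial c}b_c$. Let $\omega_1,\omega_2,\dots$ be an enumeration of the independent random variables $y_vN_v$ and $2b_cQ_c$, and let $W$ be the tail boundary flow of this walk. It is a Poisson flow of positive type.

We have $S_n=\omega_0+\sum_cb_cD_c^{(n)}$, where $D_c^{(n)}$ is the part of $D_c$ contributed by the first $n$ steps. Let $t_c=\pi/b_c$. Since $t_cb_d\in2\pi\Z$ for $d>c$, the limit
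\begin{equation}\label{Phi}
\phi_c:=\lim_ne^{it_cS_n}=(-1)^{X_c}e^{i\vartheta_c},\qquad \vartheta_c=t_c\Big(\omega_0+\sum_{d<c}b_dD_d\Big),
\end{equation}
exists. It is an eigenfunction of $W$ with eigenvalue $t_c$, and $\E|\vartheta_c|\le4^{-c}$ by \eqref{Growth}. Let $Z_*$ be the quotient of $W$ defined by the von Neumann algebra generated by all the $\phi_c$.

\begin{lemma}\label{Lost}
For every selection $\sigma$, the number $t_\sigma=\sum_{c\in C_\sigma}t_c$ is not an eigenvalue of $Z_*$.
\end{lemma}

\begin{proof}
Modulo $2\pi$ we have $t_\sigma b_c=\pi\mathbf 1_{C_\sigma}(c)+\gamma_c$ with $0\le\gamma_c\le2\pi b_c/b_{c+1}$. By \eqref{Growth}, $\sum_c\gamma_c\E D_c<\infty$. By \eqref{Parity}, $\sum_{c\in C_\sigma}D_c^{(n)}$ has the parity of $N_o$ for all large $n$. Hence, almost surely,
$$
e^{it_\sigma S_n}\longrightarrow(-1)^{N_o}\exp\Big(it_\sigma\omega_0+i\sum_c\gamma_cD_c\Big).
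$$
Suppose that $Z_*$ has an eigenfunction with eigenvalue $t_\sigma$. It is also an eigenfunction of $W$, so by Lemma \ref{Eigen} it is a constant multiple of this limit. By \eqref{Phi} it is a function of $\omega_0$ and $D=(D_c)$. Since $\omega_0$ is independent of $(N_o,D)$, it follows that $N_o\bmod2=g(D)$ almost surely, for some Borel map $g$.

Regard $X_c$ as an integer in $\{0,1\}$ and write $D_c=X_c+2(Q_c+J_c)$. Here $J_c\ge0$ is a function of $N=(N_v)$, and $\E J_c\le(K+1)/2<17$. Conditioning on $N$ and using \eqref{Shift}, we get
$$
\|\Law(N,D)-\Law(N,X+2Q)\|\le\sum_c17\cdot2^{-c-7}<\tfrac14 .
$$
Thus $g(X+2Q)=N_o\bmod2$ with probability greater than $3/4$. Since $Q=(Q_c)$ is independent of $N$, this contradicts Lemma \ref{Hidden}.
\end{proof}

\section{Jumps and rigidity}\label{SecRig}

\subsection{Proof of Proposition \ref{Rig}}
(i) Let $(\rho_i)$ be a rigidity sequence with $\rho_i([i,\infty))=1$. For every measurable set $A\subset Z$,
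\begin{equation}\label{Leave}
\int\zeta(A\setminus T_t^{-1}A)\,d\rho_i(t)=(\rho_i*\zeta|_A)(Z\setminus A)\longrightarrow0 .
\end{equation}
Summing over the level sets of a simple function $F$ gives $\iint|F\circ T_t-F|\,d\zeta\,d\rho_i(t)\to0$. By uniform approximation this holds for all $F\in L^\infty(Z)$, and \eqref{FR} follows.

Conversely, assume \eqref{FR}. Let $(\xi_j)$ be a dense sequence in $L(Z)$ and fix $i$. We claim that $(\xi_1,\dots,\xi_i)$ lies in the closed convex hull of the points $((T_t)_*\xi_1,\dots,(T_t)_*\xi_i)$ with $t\ge i$. If not, the Hahn--Banach theorem gives real functions $F_1,\dots,F_i\in L^\infty(Z)$ such that
\begin{equation}\label{Sep}
\inf_{t\ge i}\ \sum_{j\le i}\int(F_j\circ T_t-F_j)\,d\xi_j>0 .
\end{equation}
By uniform approximation we may take the $F_j$ simple. They are then functions of a single bounded integer valued function $F$. By \eqref{FR}, $\zeta(F\circ T_t\ne F)\to0$ along a sequence $t\to+\infty$. Since $\xi_j\ll\zeta$, this contradicts \eqref{Sep}. So there is a probability measure $\rho_i$ on $[i,\infty)$ with $\|\rho_i*\xi_j-\xi_j\|\le1/i$ for all $j\le i$. These measures form a rigidity sequence.

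(ii) Since each $\eta_n$ is finite, we can choose $m_i>i$ such that $\Lambda_i:=\sum_{i<n\le m_i}\eta_n(A_i)\ge i$. Let
$$
\rho_i=\Lambda_i^{-1}\sum_{i<n\le m_i}\eta_n|_{A_i}.
$$
If $n\le i$, then $\cE(\Lambda_i\rho_i)$ is a convolution factor of $\cE(\eta_{n+1}+\dots+\eta_{m_i})$. By Lemma \ref{Limit} and \eqref{Shift},
$$
\|\rho_i*P_nf-P_nf\|\le\|(\rho_i*f-f)*\cE(\Lambda_i\rho_i)\|\le i^{-1/2}\|f\| .
$$
The measures $P_nf$ are dense in $L(Z)$, so $(\rho_i)$ is a rigidity sequence. \qed

\subsection{Bounded jumps}
Proposition \ref{Rig} handles presentations with infinitely many large jumps. The remaining case is well known, and we include the short argument.

\begin{lemma}\label{Bounded}
If $Z$ has a presentation with $\eta(|y|>R)<\infty$ for some $R$, then $Z$ is periodic or isomorphic to the translation flow.
\end{lemma}

\begin{proof}
We may assume that $\eta$ is carried by $[-R,R]$. Suppose first that for some $p\neq0$ every neighborhood of $p$ has infinite $\eta$-measure. Proposition \ref{Rig}(ii) gives a rigidity sequence with $\rho_i$ carried by $(p-1/i,p+1/i)$. By Lemma \ref{Limit}, the map $t\mapsto(T_t)_*\xi$ is norm continuous. So $(T_p)_*\xi=\xi$ for all $\xi\in L(Z)$, and $Z$ is periodic.

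Otherwise, by compactness, $\eta(|y|\ge\ve)<\infty$ for every $\ve>0$. Suppose that $\int y^2d\eta<\infty$, and let $\mu_n$ be the translate of $\cE(\eta_n)$ with mean zero. For $f\in C_c^2(\R)$, Taylor's formula gives
$$
\|f*\mu_n-f\|\le\tfrac12\|f''\|\int y^2d\eta_n .
$$
By Lemma \ref{Change}(b) and (c), $Z$ is isomorphic to $\cB(\delta_0)$, the translation flow.

Finally suppose that $\int y^2d\eta=\infty$, and fix $s>0$. For each $i$ there are $m_i>i$ and a measure $\theta_i\le\eta_{i+1}+\dots+\eta_{m_i}$ on $[-1/i,1/i]$ with $\int y^2d\theta_i=s$. After centering, the laws $\cE(\theta_i)$ converge weakly to the centered normal law $\mathcal N_s$ with variance $s$. Therefore
$$
\|P_nf\|\le\lim_i\|f*\cE(\theta_i)\|=\|f*\mathcal N_s\| .
$$
The right side tends to $|\int f|$ as $s\to\infty$. So $\|\xi\|=|\xi(Z)|$ for all $\xi\in L(Z)$, and $Z$ is the one point flow.
\end{proof}

\section{Recovering the jump intensities}\label{SecRec}

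We use the tree and the random element $X$ of \S\ref{SecTree}. Let $\Gamma$ be the countable group of finitely supported elements of $\F_2^C$. For $F\subset C$ put
$$
\chi_F(x)=(-1)^{\sum_{c\in F}x_c},
$$
which makes sense if $F$ is finite or $x\in\Gamma$. Let $x^{[k]}$ denote the restriction of $x$ to the checks of level at least $k$.

Let $\kappa$ be a measure on $\Gamma\setminus\{0\}$ with $\kappa(x_c=1)<\infty$ for every $c$. The points of a Poisson process with intensity $\kappa$ can be added coordinatewise. We call the result $Y$ the \emph{Poisson sum} of $\kappa$. For finite $F$,
\begin{equation}\label{Fourier}
\E\chi_F(Y)=\exp\big(-2\kappa(\chi_F=-1)\big).
\end{equation}
Note that $X$ is the Poisson sum of $\kappa_0=\sum_v\delta_{j_v}$, where $j_v$ is the indicator of $\{c:v\in\partial c\}$. By \eqref{Parity}, $\kappa_0(\chi_{C_\sigma}=-1)=1$ for every selection $\sigma$. The next result shows that this quantity stays finite, for a suitable $\sigma$, for any intensity that produces asymptotically the same law.

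\begin{proposition}\label{Recover}
Let $Y$ be the Poisson sum of $\kappa$, and suppose that for some $a\in\F_2^C$
\begin{equation}\label{Close}
\lim_{k\to\infty}\big\|\Law\big((Y+a)^{[k]}\big)-\Law\big(X^{[k]}\big)\big\|=0 .
\end{equation}
Then there is a selection $\sigma$ with $\kappa(\chi_{C_\sigma}=-1)<\infty$.
\end{proposition}

\begin{proof}
For a check $c$ let $U_c=\bigcup_{v\in\partial c}C(v)$. This set contains $c$ and has $r(K+1)$ elements. If $c\in C_n$, then $U_c\subset C_n\cup C_{n+1}$. Each check belongs to at most $r+1$ of the sets $U_c$. The restriction of $X$ to $U_c$ depends on a bounded number of the $N_v$, and each $N_v$ affects a bounded number of these restrictions. Hence, uniformly over all choices of signs $s_c=\pm1$ and sets $F_c\subset U_c$,
\begin{equation}\label{VarX}
\Var\Big(\sum_{c\in C_n}s_c\chi_{F_c}(X)\Big)=O(M_n).
\end{equation}
Also, $\E\chi_F(X)$ is bounded below by a positive constant, uniformly over $c\in C$ and $F\subset U_c$. By \eqref{Close} the same holds for $\E\chi_F(Y+a)$ when the level of $c$ is large. In particular \eqref{Fourier} gives
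\begin{equation}\label{Unif}
\sup_c\kappa(x_c=1)<\infty .
\end{equation}

\smallskip
\emph{Step 1: removing the jumps with large support.}
Let $|x|_n$ be the number of $c\in C_n$ with $x_c=1$, and let
$$
B_k=\{x\in\Gamma:\ |x|_n>M_n^{2/3}\text{ for some }n\ge k\}.
$$
We claim that $\kappa(B_k)<\infty$ for some $k$. Put $\beta=e^{-2(K+1)}$ and
$$
A_n(z)=\frac1{M_n}\sum_{c\in C_n}(-1)^{z_c},\qquad G_k=\big\{z\in\F_2^C:\ |A_n(z)-\beta|\le\beta M_n^{-1/3}\text{ for all }n\ge k\big\}.
$$
For every $x\in\Gamma$ we have $\E A_n(X+x)=\beta(1-2|x|_n/M_n)$, and $\Var A_n(X+x)=O(M_n^{-1})$ by \eqref{VarX}. Chebyshev's inequality gives
$$
\PP(X\notin G_k)=O(M_k^{-1/3}),\qquad\sup_{x\in B_k}\PP(X+x\in G_k)=O(M_k^{-1/3}).
$$
These events depend only on $X^{[k]}$. So by \eqref{Close},
\begin{equation}\label{Detect}
\PP(Y+a\in G_k)\to1,\qquad\sup_{x\in B_k}\PP(Y+a+x\in G_k)\to0 .
\end{equation}
If $\kappa(B_k)=\infty$ for all $k$, choose probability measures $\rho_k$ on $B_k$ with $k\rho_k\le\kappa$. Then $\cE(k\rho_k)$ is a convolution factor of $\Law(Y)$, and \eqref{Shift} gives $\|\rho_k*\Law(Y)-\Law(Y)\|\le k^{-1/2}$. This contradicts \eqref{Detect} and proves the claim.

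Deleting a set of finite measure from $\kappa$ almost surely changes only finitely many coordinates of $Y$. So it affects neither \eqref{Close} nor the conclusion of the proposition. We may therefore assume that $\kappa(B_k)=0$ for some $k$.

\smallskip
\emph{Step 2: comparing $\kappa$ with $\kappa_0$.}
Let
$$
\Delta_c=\max_{F\subset U_c}\big|\kappa(\chi_F=-1)-\kappa_0(\chi_F=-1)\big|,
$$
which is finite for every $c$. We show that
\begin{equation}\label{Rate}
\sum_{c\in C_n}\Delta_c=O(M_n^{5/6}).
\end{equation}
For $c\in C_n$ choose $F_c\subset U_c$ and $s_c=\pm1$ so as to maximize $s_c\big(\E\chi_{F_c}(Y+a)-\E\chi_{F_c}(X)\big)$. Put $R_n=\sum_{c\in C_n}s_c\chi_{F_c}$. For all $z$ and $x$,
$$
|R_n(z+x)-R_n(z)|\le2(r+1)(|x|_n+|x|_{n+1}).
$$
We can write $Y=\sum_xI_xx$, where the $I_x$ are independent, take the values $0$ and $1$, and satisfy $\PP(I_x=1)\le\kappa(\{x\})$. By the Efron--Stein inequality, Step 1 and \eqref{Unif}, for large $n$,
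$$
\Var R_n(Y+a)\le4(r+1)^2\int(|x|_n+|x|_{n+1})^2\,d\kappa(x)
=O(M_n^{2/3})\sum_{c\in C_n\cup C_{n+1}}\kappa(x_c=1)=O(M_n^{5/3}).
$$
By \eqref{VarX}, $\Var R_n(X)=O(M_n)$. Each of $R_n(X)$ and $R_n(Y+a)$ lies within two standard deviations of its mean with probability at least $3/4$. By \eqref{Close} the distance between their laws tends to $0$, so these two intervals intersect for large $n$. Hence
$$
\sum_{c\in C_n}\max_{F\subset U_c}\big|\E\chi_F(Y+a)-\E\chi_F(X)\big|=\E R_n(Y+a)-\E R_n(X)=O(M_n^{5/6}).
$$
For large $n$ all the expectations on the left are bounded below by a positive constant. In particular $\chi_F(a)=1$ for these $F$. Taking logarithms and using \eqref{Fourier} gives \eqref{Rate}.

\smallskip
\emph{Step 3: choosing the selection.}
For $x\in\Gamma$ and a variable $v$ let $d_v(x)=\prod_{c\in C(v)}x_c$. For a check $c$ define $e_c(x)\in\{0,1\}$ by
$$
e_c(x)=x_c+\sum_{v\in\partial c}d_v(x)\pmod 2 .
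$$
Since $r\ge2$, we have $d_v(j_w)=1$ if $v=w$ and $d_v(j_w)=0$ otherwise. So $e_c(j_w)=0$ for all $c$ and $w$, that is, $\kappa_0(e_c=1)=0$.

The function $e_c$ depends only on the coordinates in $U_c$ and vanishes at $0$. Its Fourier expansion can therefore be written as
$$
e_c=\sum_{F\subset U_c}\widehat e_c(F)(\chi_F-1)=-2\sum_{F\subset U_c}\widehat e_c(F)\,\mathbf 1_{\{\chi_F=-1\}},\qquad|\widehat e_c(F)|\le1 .
$$
Integrating against $\kappa$ and $\kappa_0$ and subtracting, we get $\kappa(e_c=1)\le2^{1+r(K+1)}\Delta_c$.

By \eqref{Parity}, for every $x\in\Gamma$ and every selection $\sigma$,
$$
\sum_{c\in C_\sigma}x_c=d_o(x)+\sum_{c\in C_\sigma}e_c(x)\pmod 2,
$$
where both sums have finitely many nonzero terms. Therefore
$$
\kappa(\chi_{C_\sigma}=-1)\le\kappa(d_o=1)+2^{1+r(K+1)}\sum_{c\in C_\sigma}\Delta_c .
$$
The first term on the right is finite. Now choose the checks $\sigma(v)$ independently and uniformly at random. A check of level $n$ belongs to $C_\sigma$ with probability $r^{-n-1}$. By \eqref{Rate},
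$$
\E\sum_{c\in C_\sigma}\Delta_c=\sum_nO\big(r^{-n}M_n^{5/6}\big)=\sum_nO\big((K^5/r)^{n/6}\big)<\infty .
$$
So almost every selection has the required property.
\end{proof}

\section{Proof of the main results}\label{SecProof}

\subsection{Proof of Theorem \ref{ThCrit}}
Let $Z$ have a presentation whose jump measure $\eta$ is carried by $[0,\infty)$. If $\eta([i,\infty))=\infty$ for all $i$, then $Z$ is forward rigid by Proposition \ref{Rig}. Otherwise Lemma \ref{Bounded} shows that $Z$ is the translation flow or is periodic, and periodic flows are forward rigid.

For the converse, the translation flow has the presentation $\eta_n=0$, so it is of positive type. Let $Z=\cB(\cE(\eta_n))$ be forward rigid, with each $\eta_n$ compactly supported. Fix a dense sequence $(f_j)$ in $L^1(\R)$. We construct integers $0=n_0<n_1<\cdots$, numbers $\Lambda_k>0$ and probability measures $\rho_k$ such that, with
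$$
\theta_k=\eta_{n_{k-1}+1}+\dots+\eta_{n_k},\qquad\tau_k=\Lambda_k\rho_k,
$$
the following hold for all $k\ge1$:
\begin{enumerate}
\item[(A)] $|\theta_k|\Lambda_k^{-1/2}\le2^{-k}$;
\item[(B)] $\rho_k$ and $\theta_k*\rho_k$ are carried by $[0,\infty)$;
\item[(C)] $\|f_j*(\cE(\tau_k+\theta_{k+1})-\cE(\theta_{k+1}))\|\le2^{-k}$ for $j\le k$.
\end{enumerate}

Put $n_1=1$, and suppose that $n_k$ has been chosen. First take $\Lambda_k$ so large that (A) holds. For every probability measure $\rho$ and every $\xi\in L(Z)$ we have $\|\rho^{*j}*\xi-\xi\|\le j\|\rho*\xi-\xi\|$, and hence
$$
\|\cE(\Lambda_k\rho)*\xi-\xi\|\le\Lambda_k\|\rho*\xi-\xi\| .
$$
Let $\rho_k$ be a sufficiently late term of the rigidity sequence from Proposition \ref{Rig}(i). Then (B) holds, because $\theta_k$ has compact support, and
$$
\big\|P_{n_k}\big(f_j*\cE(\tau_k)-f_j\big)\big\|<2^{-k},\qquad j\le k .
$$
By Lemma \ref{Limit}(iii), (C) holds once $n_{k+1}$ is large enough. This completes the construction.

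Put $\tau_0=0$. We claim that
$$
Z\cong\cB\big(\cE(\theta_k)\big)\cong\cB\big(\cE(\tau_{k-1}+\theta_k)\big)\cong\cB\big(\cE(\theta_k+\tau_k)\big)\cong\cB\big(\cE(\theta_k*\rho_k+\tau_k)\big).
$$
The first isomorphism is Lemma \ref{Change}(a). The second follows from (C) and Lemma \ref{Change}(c). For the third, note that both sequences are groupings of $\cE(\theta_1),\cE(\tau_1),\cE(\theta_2),\cE(\tau_2),\dots$. For the fourth, write
$$
\cE(\theta_k*\rho_k+\tau_k)-\cE(\theta_k+\tau_k)=e^{-|\theta_k|}\sum_{j\ge0}\frac{\theta_k^{*j}}{j!}*\big(\rho_k^{*j}*\cE(\tau_k)-\cE(\tau_k)\big).
$$
By \eqref{Shift} and (A), this measure has norm at most $|\theta_k|\Lambda_k^{-1/2}\le2^{-k}$, so Lemma \ref{Change}(c) applies. By (B), the presentation $(\theta_k*\rho_k+\tau_k)$ has no negative jumps. \qed

\subsection{Proof of Theorem \ref{ThRev} and of the corollaries}
Let $M$ be the factor of Example \ref{ExFactor}, and let $Z$ be the time reversal of its flow of weights. Then $Z$ is a Poisson flow which is not of positive type. By Theorem \ref{ThBV}(i), it is not the flow of weights of an ITPFI$_2$ factor. By Theorem \ref{ThCrit} it is neither periodic nor the translation flow, so $M$ is of type III$_0$. This proves Theorem \ref{ThRev}.

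Theorem \ref{ThBV}(ii) gives a weakly mixing Bernoulli action whose associated flow is this $Z$. Its crossed product is an injective factor with flow of weights $Z$. Since $Z$ is a tail boundary flow, the factor is ITPFI \cite{CW2}. This proves Corollary \ref{CorBer}.

Now let $Z$ be any Poisson flow, with jump measure $\eta$. Corollary \ref{CorDich} is clear for the translation flow, so we exclude it. If $\eta([i,\infty))=\infty$ for all $i$, then $Z$ is forward rigid. If $\eta((-\infty,-i])=\infty$ for all $i$, then $\check Z$ is forward rigid. If neither holds, then $Z$ is periodic by Lemma \ref{Bounded}. In every case one of $Z$ and $\check Z$ is forward rigid, and (i) follows from Theorems \ref{ThCrit} and \ref{ThBV}(i).

For (ii), let $m$ be an equivalent $\sigma$-finite invariant measure, and let $(\rho_i)$ be a rigidity sequence. If $m(A)<\infty$, then
$$
\|(T_{-t})_*(m|_A)-m|_A\|=2m(A\setminus T_t^{-1}A).
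$$
As in \eqref{Leave}, the $\rho_i$-integral of the right side tends to $0$. The measures $m|_A$ span a dense subspace of $L(Z)$, so the reflections of the $\rho_i$ also form a rigidity sequence. Thus $Z$ is forward rigid if and only if $\check Z$ is, and (ii) follows. \qed

\subsection{Proof of Theorem \ref{ThQuot}}
The flow $W$ of \S\ref{SecQuot} is the flow of weights of an ITPFI$_2$ factor, by Theorem \ref{ThBV}(i). We show that its quotient $Z_*$ is not a Poisson flow.

Suppose that $Z_*$ has a presentation $(\eta_n')$ with jump measure $\eta'$. Objects attached to this second walk carry a prime. The two walks induce equivalent probability measures $\zeta$ and $\zeta'$ on $Z_*$. For $y\in\R$ write
$$
y/b_c=k_c(y)+\ve_c(y),\qquad k_c(y)\in\Z,\quad\ve_c(y)\in[-\tfrac12,\tfrac12),
$$
and put
$$
\bar y=(k_c(y)\bmod2)_{c\in C}\in\Gamma,\qquad\ve(y)=\sum_c|\ve_c(y)| .
$$
We first show that the errors $\ve(y)$ are negligible, and then apply Proposition \ref{Recover} to the rounded jumps $\bar y$.

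\smallskip
\emph{Step 1: rounding the jumps.}
We claim that
\begin{equation}\label{Round}
\int\min\big(1,\ve(y)^2\big)\,d\eta'(y)<\infty .
\end{equation}
By \eqref{Phi} and the bound $\E|\vartheta_c|\le4^{-c}$, the series $\sum_c2^c|\phi_c^2-1|$ converges almost everywhere on $Z_*$. Choose $c_0$ such that
$$
\int\min\Big(2,\sum_{c\ge c_0}2^c|\phi_c^2-1|\Big)\,d\zeta'\le\frac12 .
$$
Let $c_1\ge c_0$ and let $m_c\in\{0,\dots,2^c-1\}$ for $c_0\le c\le c_1$. The eigenfunction $\prod_c\phi_c^{2m_c}$ has a $\zeta'$-integral of modulus at least $1/2$. By Lemma \ref{Eigen},
$$
\int\Big(1-\cos\Big(2\pi\sum_{c=c_0}^{c_1}m_c\ve_c(y)\Big)\Big)\,d\eta'(y)=\Psi_{\eta'}\Big(\sum_{c=c_0}^{c_1}2m_ct_c\Big)\le\log2 .
$$
Averaging over all choices of $(m_c)$ gives
$$
\int\Big(1-\prod_{c=c_0}^{c_1}u_c(\ve_c(y))\Big)\,d\eta'(y)\le\log2,\qquad
u_c(x)=\Big|2^{-c}\sum_{m<2^c}e^{2\pi imx}\Big|=\prod_{j=0}^{c-1}|\cos(2^j\pi x)| .
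$$
For $|x|\le1/2$, consider the largest $j<c$ with $2^j|x|\le1/2$. Since $1-\cos\pi s\ge4s^2$ for $|s|\le1/2$, we get $1-u_c(x)\ge\min(1/4,4^cx^2)$. Letting $c_1\to\infty$, we obtain
$$
\int\min\Big(\frac14,\ \sup_{c\ge c_0}4^c\ve_c(y)^2\Big)\,d\eta'(y)\le\log2 .
$$
This controls $\sum_{c\ge c_0}|\ve_c(y)|$, which is at most $\sup_{c\ge c_0}2^c|\ve_c(y)|$. For each of the remaining indices $c<c_0$ we have $8\int\ve_c^2\,d\eta'\le\Psi_{\eta'}(2t_c)<\infty$. This proves \eqref{Round}.

The set $\{\ve>1\}$ has finite $\eta'$-measure, so deleting it gives another presentation of $Z_*$. We pass to this presentation and keep the primed notation for it. Then
\begin{equation}\label{Round2}
\sum_c\int\ve_c^2\,d\eta'\le\int\ve^2\,d\eta'<\infty .
\end{equation}

\smallskip
\emph{Step 2: the law of the rounded sum.}
Let $\kappa$ be the image of $\eta'$ under $y\mapsto\bar y$, restricted to $\Gamma\setminus\{0\}$. If $k_c(y)$ is odd, then $\cos t_cy\le0$. So $\kappa(x_c=1)\le\Psi_{\eta'}(t_c)<\infty$. Realize the steps $\omega_n'$ as the sums of the points of independent Poisson processes with intensities $\eta_n'$. Let $Y$ be the sum of $\bar y$ over all these points. It is the Poisson sum of $\kappa$. We verify \eqref{Close}.

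With sums running over the jumps in the first $n$ steps, we have
$$
e^{it_cS_n'}=e^{it_c\omega_0'}\,(-1)^{\sum k_c(y)}\,e^{i\pi\sum\ve_c(y)} .
$$
The middle factor equals $(-1)^{Y_c}$ for all large $n$. By \eqref{Round2}, the sums $\sum\ve_c(y)$ minus their means converge almost surely to a random variable $H_c$, and $\sum_c\E H_c^2<\infty$. By Lemma \ref{Eigen} there are constants $\alpha_c$ of modulus one such that, on the probability space of the second walk,
\begin{equation}\label{PhiPrime}
\phi_c=\alpha_c(-1)^{Y_c}\exp\big(it_c\omega_0'+i\pi H_c\big).
\end{equation}
The exponential tends to $1$ almost surely as $c\to\infty$.

Define $\tilde X:Z_*\to\F_2^C$ by setting $\tilde X_c=0$ if $\operatorname{Re}\phi_c\ge0$ and $\tilde X_c=1$ otherwise. Define $a\in\F_2^C$ in the same way from the constants $\alpha_c$. By \eqref{Phi}, for the first walk we almost surely have $\tilde X_c=X_c$ for all large $c$. Also $(-1)^{\tilde X_c}\phi_c\to1$ almost everywhere on $Z_*$. Combining this with \eqref{PhiPrime} gives $\alpha_c(-1)^{Y_c+\tilde X_c}\to1$. So for the second walk we almost surely have $\tilde X_c=Y_c+a_c$ for all large $c$.

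Let $h=d\zeta'/d\zeta$, regarded as a random variable on the probability space of the first walk. The law of $\tilde X$ for the second walk equals its law under $h\PP$. By the previous paragraph, the distance between $\Law((Y+a)^{[k]})$ and the law of $X^{[k]}$ under $h\PP$ tends to $0$. Next, $h$ is the $L^1$ limit of $h_n=\E[h\mid\omega_0,\dots,\omega_n]$. For fixed $n$, the variable $h_n$ is independent of $X^{[k]}$ when $k$ is large, because $X^{[k]}$ involves only variables of level at least $k$. So the distance between the laws of $X^{[k]}$ under $h\PP$ and under $\PP$ also tends to $0$. This proves \eqref{Close}.

\smallskip
\emph{Step 3: a lost eigenvalue reappears.}
By Proposition \ref{Recover} there is a selection $\sigma$ with $\kappa(\chi_{C_\sigma}=-1)<\infty$. For every $y\in\R$,
$$
e^{it_\sigma y}=\chi_{C_\sigma}(\bar y)\exp\Big(i\pi\sum_{c\in C_\sigma}\ve_c(y)\Big).
$$
Using \eqref{Round2}, we conclude that
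$$
\Psi_{\eta'}(t_\sigma)\le2\kappa(\chi_{C_\sigma}=-1)+\frac{\pi^2}{2}\int\ve^2\,d\eta'<\infty .
$$
By Lemma \ref{Eigen}, $t_\sigma$ is an eigenvalue of $Z_*$. This contradicts Lemma \ref{Lost}. \qed

\appendix

\section{Tail boundary flows}\label{App}

\subsection{Proof of Lemma \ref{Limit}}
For each $n$, a function $F\in L^\infty(\cT)$ can be written as $F_n(S_n,\omega_{n+1},\omega_{n+2},\dots)$. Put $h_n^F(s)=\E F_n(s,\omega_{n+1},\dots)$, which is defined for almost every $s$. Then
\begin{equation}\label{Harm}
\E[F\mid\omega_0,\dots,\omega_n]=h_n^F(S_n),\qquad h_n^F(s)=\int h_m^F(s+u)\,d\mu_{n,m}(u),\qquad h_n^{F\circ T_t}(s)=h_n^F(s+t).
\end{equation}
Let $g_n>0$ be the density of $S_n$, and let $P_nf$ be the restriction to $\cT$ of the measure $(f/g_n)(S_n)\,\PP$. Then $\int F\,d(P_nf)=\int f(s)h_n^F(s)\,ds$, and (i) follows from \eqref{Harm}.

If $F$ annihilates the ranges of all the $P_n$, then $h_n^F=0$ for all $n$, and $F=0$ by the martingale convergence theorem. The ranges increase with $n$, so this proves (ii).

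For $m>n$, the conditional expectation of $(f/g_n)(S_n)$ given $S_m,S_{m+1},\dots$ equals $((f*\mu_{n,m})/g_m)(S_m)$. Its $L^1$ norm is $\|f*\mu_{n,m}\|$. So (iii) follows from the convergence theorem for reverse martingales. \qed

\subsection{Proof of Lemma \ref{Eigen}}
Let $z_n=\int e^{ity}\,d\cE(\eta_n)(y)$, so that $|z_n|=\exp(-\int(1-\cos ty)\,d\eta_n)>0$. If $\Psi_\eta(t)<\infty$, then $e^{itS_n}/(z_1\cdots z_n)$ is a bounded martingale. Its limit is $\cT$-measurable and has constant modulus $e^{\Psi_\eta(t)}$. After normalization it is an eigenfunction with eigenvalue $t$.

Conversely, let $\phi$ be such an eigenfunction. By \eqref{Harm}, $h_n^\phi(s)=a_ne^{its}$ for constants $a_n$ with $a_{n-1}=z_na_n$, and $a_ne^{itS_n}\to\phi$ almost surely. So $|a_n|\to1$. It follows that $a_0\ne0$ and $|a_0|=\prod_n|z_n|=e^{-\Psi_\eta(t)}$. Thus $\Psi_\eta(t)<\infty$ and $|\E\phi|\le|a_0|=e^{-\Psi_\eta(t)}$. \qed

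\subsection{Proof of Lemma \ref{Change}}
Let $Z'$ be the new flow and $P_n'$ its maps. It is enough to find an equivariant linear isometry of $L(Z)$ onto $L(Z')$ that preserves total mass. Indeed, $\xi\ge0$ if and only if $\|\xi\|=\xi(Z)$. So the adjoint of such a map is a unital order isomorphism between the algebras $L^\infty$, and hence a $*$-isomorphism.

In case (a), if the blocks end at $n_1<n_2<\cdots$, then $P_{n_k}f\mapsto P_k'f$ extends to such an isometry by Lemma \ref{Limit}. In case (b) the $\sigma$-algebra $\cT$ does not change.

In case (c), consider the measures $P_m'(f*\mu_{n,m})$ for $m>n$. The distance between the terms with indices $m$ and $m+1$ is at most $\|f*(\mu_{m+1}-\mu'_{m+1})\|$. So they converge for a dense set of $f$, and hence for all $f\in L^1(\R)$. By Lemma \ref{Limit}(iii), the norm of the limit is at most $\|P_nf\|$. Therefore
$$
\Phi(P_nf)=\lim_mP_m'(f*\mu_{n,m})
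$$
defines an equivariant contraction $\Phi:L(Z)\to L(Z')$ which preserves total mass. Define $\Phi':L(Z')\to L(Z)$ in the same way. For $f$ in the dense set,
$$
\big\|\Phi'P_m'(f*\mu_{n,m})-P_m(f*\mu_{n,m})\big\|\le\sum_{k>m}\|f*(\mu_k-\mu_k')\|\longrightarrow0 .
$$
Since $P_m(f*\mu_{n,m})=P_nf$, this gives $\Phi'\Phi=\mathrm{id}$. By symmetry $\Phi\Phi'=\mathrm{id}$, so $\Phi$ is the required isometry. \qed

\end{document}
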